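\documentclass[oneside, 12pt]{amsart}
\usepackage{amssymb, amsmath, mathrsfs}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\renewcommand{\O}{\mathscr{O}}
\newcommand{\shE}{\mathscr{E}}
\newcommand{\shG}{\mathscr{G}}
\newcommand{\shI}{\mathscr{I}}
\newcommand{\shM}{\mathscr{M}}
\newcommand{\shP}{\mathscr{P}}
\newcommand{\shQ}{\mathscr{Q}}
\newcommand{\shT}{\mathscr{T}}
\newcommand{\shV}{\mathscr{V}}
\newcommand{\shW}{\mathscr{W}}
\newcommand{\maxid}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
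\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[Albanese maps and canonical divisors]{Albanese maps and canonical divisors of open varieties in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14G17, 14K30, 14E30, 14D06, 13A35}

\begin{abstract}
Let $U$ be the complement of a simple normal crossing divisor $\Delta$ in a smooth projective variety $X$ of characteristic $p>0$. We show that the semi-abelian Albanese map of $U$ is dominant if $K_X+\Delta$ has numerical dimension zero, or if $-(K_X+\Delta)$ is nef. This follows from a positivity theorem for morphisms $f:X\ra Y$ whose generic fiber has pseudo-effective log canonical divisor. It holds in all dimensions and for all $p$, and allows inseparable morphisms and arbitrarily singular geometric fibers. For geometrically $F$-pure generic fibers it gives the pseudo-effectivity of the relative log canonical divisor. Over a curve of positive genus it gives the pseudo-effectivity of $K_X+\Delta-cf^*K_Y$, where $c>0$ is the $F$-pure threshold of the geometric generic fiber, and this bound is attained. The proof uses the Cartier operator, principal parts, and volumes of linear systems over imperfect fields.
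\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By the work of Serre \cite{Serre}, every variety $U$ over an algebraically closed field has a universal morphism to an abelian variety, and also a universal morphism to a semi-abelian variety. Schr\"oer \cite{Schroeer} constructed the former for open algebraic spaces over arbitrary fields, with a view towards the generic fibers of fibrations in characteristic $p>0$. With existence settled, one wants to know what these \emph{Albanese maps} look like, and how they are governed by the canonical divisor.

Over the complex numbers the basic answer is Kawamata's theorem \cite{Kawamata}: If $U$ has logarithmic Kodaira dimension zero, its semi-abelian Albanese map is dominant. Behind this lies the positivity of relative canonical divisors, which comes from Hodge theory and was developed further by Viehweg \cite{Viehweg}. In characteristic $p>0$ this positivity fails, as Raynaud's surfaces \cite{Raynaud} show, and so does the subadditivity of Kodaira dimension \cite{CEKZ}. In these examples the generic fiber is a regular scheme over an imperfect field that is not smooth.

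The goal of this paper is to \emph{determine how much positivity survives}, and to apply this to open varieties. We work over an algebraically closed field $k$ of characteristic $p>0$. Let $X$ be a smooth projective variety, $\Delta\subset X$ a reduced divisor with simple normal crossings, and $U=X\smallsetminus\Delta$. Write $\kappa_\sigma$ for Nakayama's numerical dimension. Our first main result is:

\begin{maintheorem}
(See Thm.\ \ref{albanese inequality} and Cor.\ \ref{dominant})
Let $U\ra G$ be a morphism to a semi-abelian variety, and $Z$ be the closure of its image. If $K_X+\Delta$ is pseudo-effective, then
$$
\kappa_\sigma(K_X+\Delta)\geq \dim Z-\dim\Stab(Z).
$$
If $\kappa_\sigma(K_X+\Delta)=0$, or if $-(K_X+\Delta)$ is nef, the semi-abelian Albanese map of $U$ is dominant.
\end{maintheorem}

The closest earlier results known to me concern proper varieties. Hacon, Patakfalvi and Zhang \cite{HPZ} treated Kodaira dimension zero when the Albanese map is generically finite. Ejiri and Patakfalvi \cite{EP} proved surjectivity of the Albanese map when $-K_X$ is nef, and the structure of such varieties was recently analyzed by Fan and Zhang \cite{FanZhang}.

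The theorem follows from a lower bound for the degree of $K_X+\Delta$ on moving curves, which is valid for every morphism $f:X\ra Y$ on whose generic fiber this divisor is pseudo-effective (Theorem \ref{main inequality}). The singularities of the geometric generic fiber enter through its \emph{$F$-pure threshold} $c$, a real number with $0\leq c\leq\dim Y$ that is positive unless $Y$ is a point. This bound also gives our second main result:

\begin{maintheorem}
(See Thm.\ \ref{positivity})
Let $f:X\ra Y$ be a surjection onto a smooth projective variety, and $B\subset Y$ a reduced divisor with simple normal crossings and $f^{-1}(B)\subset\Delta$. Suppose $K_X+\Delta$ is pseudo-effective on the generic fiber. Then
$$
K_X+\Delta-\epsilon f^*(K_Y+B)
$$
is pseudo-effective in each of the following cases:
\begin{enumerate}
\item The generic fiber of $(X,\Delta)$ is geometrically $F$-pure, and $\epsilon=1$.
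\item The sheaf $T_Y(-\log B)$ is generically generated by global sections, and $\epsilon=1$.
\item The base $Y$ is a curve with $\deg(K_Y+B)\geq 0$, and $\epsilon=c$.
\item The sheaf $\Omega^1_Y(\log B)$ is nef or generically generated by global sections, and $\epsilon>0$ is sufficiently small.
\end{enumerate}
\end{maintheorem}

In (2)--(4) the morphism may be inseparable, and the geometric fibers may be non-normal or non-reduced. The constant in (3) cannot be improved in general. Statements like (1) were obtained by Patakfalvi \cite{Patakfalvi 2014} and Ejiri \cite{Ejiri} under further hypotheses, such as relative nefness or finite generation of canonical rings, and by Patakfalvi \cite{Patakfalvi 2020} when the geometric generic fiber is not uniruled.

The idea of the proof is as follows. Fix an ample divisor $A$ and consider $L_t=A+t(K_X+\Delta)$. We follow those linear systems in multiples of $L_t$ on the generic fiber that come from positive sheaves on $Y$. The Cartier operator advances the parameter $t$, but consumes ampleness on the generic fiber. Fujita approximation restores the ampleness, and the pseudo-effectivity assumption ensures that the resulting loss of volume is of second order. So the linear systems never die out. Each application of the Cartier operator also gains positivity from the cotangent sheaf of $Y$, by an amount that depends on the singularities of the fiber.

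Several ingredients are borrowed. Adding one canonical divisor at a time goes back to Siu's work on plurigenera, compare \cite{Paun}. The use of Castelnuovo--Mumford regularity for Frobenius direct images is due to Keeler \cite{Keeler}, and their canonical filtration was used for slope estimates by Sun \cite{Sun}. The volume estimate is related to the orthogonality estimate of Boucksom, Demailly, P\u{a}un and Peternell \cite{BDPP}. Higher Gauss maps for subvarieties of semi-abelian varieties were used by Abramovich \cite{Abramovich}.

The results are numerical in nature. I do not prove dominance under the weaker assumption that the logarithmic Kodaira dimension vanishes; the abundance conjecture predicts that the two assumptions agree. Nor do I address the connectedness of the fibers. Also note that the compactification $X$ is part of the data. Resolution of singularities in positive characteristic was recently announced (see \cite{PerrySchreieder}, Remark 2), but is not used here.

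\medskip
The paper is organized as follows: Section \ref{Test curves} fixes the notation and collects facts on slopes and volumes. In Section \ref{Principal parts} we bound the slopes of sheaves of principal parts, and in Section \ref{Cartier} we combine this with the Cartier operator. Section \ref{Moving parts} contains the volume argument and the main inequality. The two theorems above are deduced in Sections \ref{Pseudo-effectivity} and \ref{Albanese}. The final section gives examples over curves where equality holds.

\section{Test curves, slopes and volumes}
\label{Test curves}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, varieties are integral, and $q=p^e$ denotes a power with $e\geq1$. We fix the following data:
\begin{itemize}
\item a smooth projective variety $X$ of dimension $n$, with a reduced simple normal crossing divisor $\Delta$ and a very ample divisor $A$;
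\item a surjection $f:X\ra Y$ onto a projective variety of dimension $m$, which may be singular;
\item finitely many effective Cartier divisors $B_i\subset Y$ whose preimages are supported in $\Delta$.
\end{itemize}
Choose a canonical divisor and set $\Gamma=K_X+\Delta$. Write $E=k(Y)$ for the function field and $F$ for the generic fiber of $f$. This is a regular integral projective $E$-scheme of dimension $r=n-m$, with function field $k(X)$. The \emph{strata} are $X$ itself and the irreducible components of the intersections of components of $\Delta$.

Let $\Omega\subset\Omega^1_{E/k}$ be the coherent $\O_Y$-module generated by the differentials of regular functions and the forms $dt/t$, where $t$ is a local equation of some $B_i$. If $Y$ is smooth and the $B_i$ are the components of a simple normal crossing divisor $B$, this is $\Omega^1_Y(\log B)$.

\begin{definition}
A \emph{test curve} is a smooth projective connected curve $C$ over some algebraically closed extension of $k$, together with a $k$-morphism $C\ra X$ that sends the generic point to the generic point.
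\end{definition}

Test curves lift to all modifications of $X$, and finite covers of test curves are test curves. According to \cite{BDPP}, and \cite{FL}, Theorem 2.22 in arbitrary characteristic, a divisor class on a projective variety is pseudo-effective if it has non-negative degree on the complete intersections of very ample divisors on all projective modifications. The geometric generic complete intersection curves normalize to test curves. So \emph{a divisor class on a projective modification of $X$ is pseudo-effective if it has non-negative degree on all test curves}.

For a locally free sheaf $\shE$ on $C$ we set
$$
\mu(\shE)=\inf \frac{\deg(\shM)}{\deg(C'/C)},
$$
where $C'\ra C$ runs through the finite covers by smooth connected curves and $\shM$ through the invertible quotients of the pullback of $\shE$. We put $\mu(0)=\infty$. Thus $\shE$ is nef if and only if $\mu(\shE)\geq0$, and pullback to a finite cover multiplies $\mu$ by the degree. We constantly use three rules:
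\begin{enumerate}
\item[(a)] If there is a generically surjective map $\shE\ra\shE'$, then $\mu(\shE')\geq\mu(\shE)$.
\item[(b)] If $\shE$ is an extension of $\shE''$ by $\shE'$, then $\mu(\shE)\geq\min(\mu(\shE'),\mu(\shE''))$.
\item[(c)] We have $\mu(\shE\otimes\shE')\geq\mu(\shE)+\mu(\shE')$.
\end{enumerate}
The first two are immediate. The third follows, after twisting on a finite cover, from Barton's theorem that tensor products of ample locally free sheaves are ample \cite{Barton}.

For a coherent sheaf $\shV$ on $Y$ we write $V$ for its generic stalk, $\shV_C$ for its pullback to $C$ modulo torsion, and $\mu(\shV)=\mu(\shV_C)$. Note that $\shV_C$ is the $\O_C$-module spanned by $\shV$ inside $V\otimes_EE_C$, where $E_C$ is the function field of $C$.

We also need some intersection theory on the generic fiber. A \emph{model} is a normal projective modification $F'\ra F$. We identify $\QQ$-Cartier divisors with their pullbacks to higher models, and regard divisors on $X$ as divisors on all models. The following facts hold over arbitrary ground fields, see \cite{Cutkosky}:
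\begin{enumerate}
\item[(d)] A product of $r-1$ nef classes and one pseudo-effective class is non-negative. Hence a product of nef classes does not decrease if its factors are replaced by nef classes that exceed them by pseudo-effective classes.
\item[(e)] \emph{Siu's inequality}: $\vol(M-M')\geq M^r-rM^{r-1}M'$ for nef $M,M'$.
\item[(f)] \emph{Fujita approximation}: If $M$ is big and $\delta>0$, there is an ample $\QQ$-divisor $M'\leq M$ on some model with $M'^r\geq\vol(M)-\delta$.
\end{enumerate}

\section{Principal parts}
\label{Principal parts}

Consider $Q=E\otimes_{E^q}E$ as an algebra over the left factor, and let $I$ be the kernel of the multiplication $Q\ra E$. Since $E$ has a $p$-basis with $m$ elements,
$$
Q\simeq E[\tau_1,\ldots,\tau_m]/(\tau_1^q,\ldots,\tau_m^q),\qquad I/I^2=\Omega^1_{E/k}.
$$
Here one may take for the $\tau_i$ any lifts of a basis of $I/I^2$, and the same holds after extending scalars to $E_C$.

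Let $\shQ\subset Q$ be the sheaf of $\O_Y$-algebras generated by $1\otimes\O_Y$ and the elements $t^{-1}\otimes t$, where $t$ is a local equation of some $B_i$. The $q$-th powers of these generators lie in $\O_Y$, so $\shQ$ is coherent. The ideal $\shI=\shQ\cap I$ is generated by the $1\otimes v-v\otimes 1$ and the $t^{-1}\otimes t-1$, so its image in $I/I^2$ is $\Omega$. For $q>j$, the image $\shP^j$ of $\shQ$ in $Q/I^{j+1}$ does not depend on $q$. This is the sheaf of \emph{logarithmic principal parts} of order $j$. Note that $\shP^1=\O_Y\oplus\Omega$.

Given a torsion-free coherent sheaf $\shV$ on $Y$, we form the free $Q$-module $\tilde V=E\otimes_{E^q}V$, and the coherent subsheaf $\tilde\shV=\shQ\cdot(1\otimes\shV)$. Now fix a test curve $C$.

\begin{lemma}
\label{slopes principal parts}
Suppose $\Omega_C$ has a filtration with invertible quotients of degrees $d_1,\ldots,d_m$. Then for $0\leq j\leq m(q-1)$ we have
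$$
\mu(\shI^j\tilde\shV)\geq\mu(\shV)+\min\Big\{\sum a_id_i \Bigm| 0\leq a_i\leq q-1,\ \sum a_i\geq j\Big\}.
$$
Moreover, if $\Omega_C$ is nef then $\mu(\tilde\shV)\geq\mu(\shV)$.
\end{lemma}

\proof
Let $\shM_1,\ldots,\shM_m$ be the invertible quotients, starting with the subsheaf $\shM_1\subset\Omega_C$. Locally on $C$, choose sections $\tau_1,\ldots,\tau_m$ of $\shI_C$ that lift a basis adapted to the filtration. Order the monomials $\tau^a$ with $0\leq a_i<q$ first by degree and then lexicographically. The span $J_a\subset Q\otimes_EE_C$ of the monomials $\tau^b$, $b\geq a$ is an ideal. A different choice of the $\tau_i$ multiplies $\tau^a$ by a unit and adds later monomials, so $J_a$ is independent of the choice.

The subspaces $J_a\cdot(\tilde V\otimes_EE_C)$ with $\sum a_i\geq j$ induce a filtration on $(\shI^j\tilde\shV)_C$ with locally free quotients. This sheaf contains $\tau^a(1\otimes v)$ for all local sections $v$ of $\shV$. Hence the quotient indexed by $a$ contains $\shM_1^{\otimes a_1}\otimes\ldots\otimes\shM_m^{\otimes a_m}\otimes\shV_C$ as a subsheaf of full rank, and the first assertion follows from (a)--(c).

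For the second assertion use the filtration induced by the powers of $I$. Its $i$-th quotient receives a generically surjective map from $\Omega_C^{\otimes i}\otimes\shV_C$.
\qed

\medskip
If some $d_i$ vanish, the minimum above may be zero although $\Omega_C$ has positive degree. Exterior powers do not have this defect:

\begin{lemma}
\label{slopes exterior power}
Suppose $\Omega_C$ is nef. Let $1\leq j<q$ and $1\leq\ell\leq q^m$, and set $\lambda=\deg(\shP^j_C)/\rank(\shP^j)$. Then $\lambda\geq0$, and
$$
\mu(\Lambda^\ell\shQ)\geq\frac{\ell u\lambda}{4},\qquad\text{where}\quad u=\Big\lfloor\frac{\ell}{2jq^{m-1}}\Big\rfloor.
$$
\end{lemma}

\proof
Let $\shG=\bigoplus\shG_i$ be the graded algebra for the filtration on $\shQ_C$ induced by the powers of $I$. There are generically surjective maps $\Omega_C^{\otimes i}\ra\shG_i$, so all $\shG_i$ are nef. The sheaf $\shP^j_C$ is filtered with quotients $\shG_0=\O_C,\shG_1,\ldots,\shG_j$. Thus $\lambda\geq0$, and the assertion is clear if $u\lambda=0$.

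Suppose $u\lambda>0$. For some $1\leq i\leq j$ we have $\deg(\shG_i)\geq\lambda\rank(\shG_i)$. We may replace $C$ by a Frobenius cover, which increases $\lambda$ and preserves the genus. By Riemann--Roch we can therefore assume that $\shG_i$ contains an invertible subsheaf $\shT$ of degree at least $\lambda/2$.

Consider the graded ideal $\shT^u\shG\subset\shG$. It is a quotient of $\shT^{\otimes u}\otimes\shG$, so the saturation of each of its graded pieces has $\mu\geq u\lambda/2$. At the generic point it is generated by the $u$-th power of a non-zero form of degree $i$ in $\tau_1,\ldots,\tau_m$. If $\tau^b$ is the initial monomial of this form, the residue class ring is spanned by the monomials $\tau^a$, $0\leq a_1,\ldots,a_m<q$ that are not divisible by $\tau^{ub}$. There are at most $ujq^{m-1}\leq\ell/2$ of these.

Summing up, $\shQ_C$ has a filtration with nef locally free quotients, where the quotients with $\mu<u\lambda/2$ have total rank at most $\ell/2$. Then $\Lambda^\ell\shQ_C$ is filtered by tensor products of exterior powers of these quotients. In each such product, at least $\ell/2$ of the $\ell$ factors come from quotients with $\mu\geq u\lambda/2$. Now apply (a)--(c).
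\qed

\section{The Cartier operator}
\label{Cartier}

We first measure the singularities of the geometric generic fiber. Fix an algebraic closure $\bar E$, and indicate base-change from $k$ to $\bar E$ by a bar. The generic point of $Y$ defines a closed point $y$ in the smooth locus of $\bar Y$, and the fiber $\bar X_y$ is $F\otimes_E\bar E$. For a closed point $z\in\bar X_y$, let $S$ be the smallest stratum with $z\in\bar S$. It dominates $Y$, and we get a homomorphism
\begin{equation}
\label{local map}
\rho_z:\ \bar E\otimes_EQ=\O_{\bar Y,y}/\maxid_y^{[q]}\lra\O_{\bar S,z}/\maxid_z^{[q]}.
\end{equation}
Let $\nu(q)$ be the largest integer $j\geq0$ such that $\rho_z(\maxid_y^j)\neq0$ for all $z$.

\begin{definition}
We call $c=\limsup_q\nu(q)/q$ the \emph{$F$-pure threshold} of the geometric generic fiber with respect to $(X,\Delta)$.
\end{definition}

This is the invariant of Takagi and Watanabe \cite{TW}, written in terms of Fedder's criterion. Clearly $c\leq m$. By the same criterion, the generic fiber of $(X,\Delta)$ is \emph{geometrically $F$-pure} precisely if $\nu(q)=m(q-1)$ for all $q$, and then $c=m$. This holds if all strata have smooth generic fiber. In general we have the following bound, which also shows $c>0$ for $m\geq1$:

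\begin{lemma}
\label{rank bound}
There is a power $q_0$ of $p$ such that $\rho_z$ has rank at least $(q/q_0)^m$, for all $q\geq q_0$ and all $z$.
\end{lemma}

\proof
Choose $q_0$ at least as large as the degrees, with respect to $A$, of the generic fibers of all strata. Let $t_1,\ldots,t_m$ be regular parameters at $y$. The fiber $\bar S_y$ has pure dimension $d=\dim(S)-m$, so it is locally a complete intersection. Its intersection with $d$ general hyperplanes through $z$ is thus finite, of length at most $q_0$. If $s_1,\ldots,s_d$ are their local equations, the ideal $\mathfrak q=(t_1,\ldots,t_m,s_1,\ldots,s_d)$ is a parameter ideal in $\O_{\bar S,z}$ that contains $\maxid_z^{q_0}$. Hence $\maxid_z^{[q]}\subset\mathfrak q^{[q/q_0]}$. The completion of $\O_{\bar S,z}$ is free over the power series ring in these parameters, so the monomials $t^a$ with $0\leq a_i<q/q_0$ are linearly independent modulo $\mathfrak q^{[q/q_0]}$.
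\qed

\medskip
Let $\omega$ be a rational $n$-form with divisor $K_X$, and $\Tr$ be the $e$-th iterate of the Cartier operator. The equation $\Tr(h\omega)^{\otimes q}=\Phi(h)\,\omega^{\otimes q}$ defines a $k(X)^q$-linear map $\Phi:k(X)\ra k(X)$. To describe it locally, let $L$ be a divisor on $X$, and $x_1,\ldots,x_n$ be \'etale coordinates for which $\Delta$ is given by $x_1\cdots x_b=0$. Trivialize $\O_X(\Gamma)$ with $dx_1\wedge\ldots\wedge dx_n/x_1\cdots x_b$, and $\O_X(L)$ in any way. Then $\Phi$ becomes the map
\begin{equation}
\label{local formula}
\O_X(qL+\Gamma)\lra\O_X(qL+q\Gamma),\qquad h\longmapsto\partial\big((x_1\cdots x_b)^{q-1}h\big).
\end{equation}
Here $\partial$ is the Hasse derivative of order $(q-1,\ldots,q-1)$, which sends $\sum_{0\leq a_i<q}h_a^qx^a$ to $h^q_{(q-1,\ldots,q-1)}$.

\begin{lemma}
\label{regularity}
Let $\shV\subset f_*\O_X(qL+\Gamma)$ be a coherent subsheaf. Then the $E$-linear map $\Psi:\tilde V\ra k(X)$ given by $a\otimes v\mapsto a\Phi(v)$ sends $\tilde\shV$ to $f_*\O_X(qL+q\Gamma)$.
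\end{lemma}

\proof
The $\O_Y$-module $\tilde\shV$ is generated by the $t^{-1}\otimes tv$, where $v$ is a local section of $\shV$ and $t$ is a monomial in local equations of the $B_i$. We check that $t^{-1}\Phi(tv)$ is regular at the generic point of each prime divisor on $X$. Outside $\Delta$ the function $t$ is a unit. Along a component $x_1=0$ of $\Delta$, the operator $\partial$ lowers the order of vanishing by at most $q-1$. So \eqref{local formula} does not lower it at all, and $\Phi(tv)$ is divisible by $t$.
\qed

\medskip
Fix a test curve $C$. We say that a real number $g$ is a \emph{gain} for $C$ if it has one of the following forms:
\begin{equation}
\label{first gain}
g=\min\Big\{\sum a_id_i\Bigm| a\in[0,1]^m,\ \sum a_i\geq c\Big\},
\end{equation}
where the $d_i$ are the degrees for some filtration of $\Omega_C$ with invertible quotients; or
\begin{equation}
\label{second gain}
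g=\epsilon_j\deg(\shP_C^j),\qquad \epsilon_j=\frac{1}{8jq_0^m\rank(\shP^j)},
\end{equation}
where $j\geq1$ and $\Omega_C$ is nef. Note that $\epsilon_j$ does not depend on $C$.

\begin{proposition}
\label{one step}
Let $g$ be a gain and $\delta>0$. There are arbitrarily large $q$, each with an integer $\ell\geq1$, for which the following holds: For every divisor $L$ and every coherent $\shV\subset f_*\O_X(qL+\Gamma)$ there is a coherent $\shW\subset f_*\O_X(\ell q(L+\Gamma))$ such that
\begin{enumerate}
\item $\mu(\shW)\geq\ell\big(\mu(\shV)+q(g-\delta)\big)$.
\item Let $R$ be a divisor for which the direct image $\Fr^e_*\O_F(qR+\Gamma)$ under the absolute Frobenius is globally generated. If $w\in k(X)$ satisfies $w^qH^0(F,qR+\Gamma)\subset V$, then $W\cdot\O_F$ contains $w^{\ell q}\O_F(\ell q(R+\Gamma))$.
\end{enumerate}
\end{proposition}

\proof
For the gain \eqref{first gain} we choose $q$ with $\nu(q)/q$ close to $c$, and set $\ell=1$ and $\shW=\Psi(\shI^{\nu(q)}\tilde\shV)$. Then (1) follows from Lemma \ref{slopes principal parts}, because the minimum in \eqref{first gain} depends continuously on $c\in[0,m]$.

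For the gain \eqref{second gain} we set $\ell=(q/q_0)^m$ and define $\shW$ as the image of
$$
\Lambda^\ell\shQ\otimes\Lambda^\ell\tilde\shV\lra f_*\O_X(\ell q(L+\Gamma)),
$$
where $(a_1\wedge\ldots\wedge a_\ell)\otimes(v_1\wedge\ldots\wedge v_\ell)$ is sent to $\det(\Psi(a_\alpha v_\beta))$. By Lemmas \ref{slopes principal parts} and \ref{slopes exterior power},
$$
\mu(\shW)\geq\ell\mu(\shV)+\frac{\ell}{4}\Big\lfloor\frac{q}{2jq_0^m}\Big\rfloor\frac{\deg(\shP^j_C)}{\rank(\shP^j)},
$$
which gives (1) for large $q$.

It remains to verify (2). For $a\in Q$ and $h\in H^0(F,qR+\Gamma)$, the element $\Psi(a(1\otimes h))$ is a global section of $\O_F(q(R+\Gamma))$. Let us compute its value at a closed point $z\in\bar X_y$, using the trivializations in \eqref{local formula}, where $x_1,\ldots,x_b$ vanish at $z$. Write $O$ for the local ring of $F$ at the image of $z$. Then
$$
\bar E\otimes_{O^q}O=\O_{\bar X,z}/\maxid_z^{[q]}=\bar E[\xi_1,\ldots,\xi_n]/(\xi_1^q,\ldots,\xi_n^q),\qquad \xi_i=x_i-x_i(z).
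$$
By Taylor's formula, the value in question is the coefficient of $(\xi_1\cdots\xi_n)^{q-1}$ in the product $a\cdot(\xi_1\cdots\xi_b)^{q-1}\cdot h$. This coefficient defines a perfect pairing on the above algebra. By the assumption on $R$, the sections $h$ generate $O$ as an $O^q$-module, so they span the algebra. The annihilator of $(\xi_1\cdots\xi_b)^{q-1}$ is the ideal $(\xi_1,\ldots,\xi_b)$ of $\bar S$. Consequently the matrix of values
$$
\big(\Psi(a(1\otimes h))(z)\big),\qquad a\in I^i,\quad h\in H^0(F,qR+\Gamma)
$$
has rank $\dim\rho_z(\maxid_y^i)$, for each $i\geq0$.

In the first case we take $i=\nu(q)$, and in the second case $i=0$. By the definition of $\nu(q)$ and Lemma \ref{rank bound}, the rank is at least $\ell$ at every point $z$. So the $\ell\times\ell$-minors of the matrix of sections generate $\O_F(\ell q(R+\Gamma))$. Replacing each $h$ by $w^qh\in V$ multiplies these minors by $w^{\ell q}$, and turns them into elements of $W$.
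\qed

\section{Moving parts on the generic fiber}
\label{Moving parts}

In this section we fix a test curve $C$ and a gain $g$. Each non-zero finite-dimensional $E$-vector subspace $V\subset k(X)$ generates an invertible sheaf on some model $F'$. We write it as $\O_{F'}(\Mov V)$, and call the base-point-free Cartier divisor $\Mov V$ the \emph{moving part}. Clearly $\Mov(VV')=\Mov V+\Mov V'$.

\begin{definition}
Let $L$ be a $\QQ$-divisor on $X$, let $M$ be a $\QQ$-Cartier divisor on some model, and $s$ be a real number. The triple $(L,M,s)$ is \emph{admissible} if for each $s'<s$ there is an integer $i\geq1$ with $iL$ integral, and a non-zero coherent $\shV\subset f_*\O_X(iL)$ such that
$$
\mu(\shV)\geq is'\qquad\text{and}\qquad\Mov V\geq iM.
$$
\end{definition}

By forming products of subsheaves, one sees that sums and positive rational multiples of admissible triples are admissible. Admissibility is also preserved if $M$ is decreased. For an ample $\QQ$-divisor $L$ the triple $(L,L,0)$ is admissible, as one sees from the subsheaves generated by global sections. Finally, each admissible triple satisfies
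\begin{equation}
\label{consequences}
M\leq L\qquad\text{and}\qquad\deg_C(L)\geq s.
\end{equation}
The second inequality holds because the evaluation map $\shV_C\ra\O_C(iL)$ is non-zero, since $C$ passes through the generic point of $X$.

\begin{proposition}
\label{adding canonical}
Let $L$ and $R$ be divisors on $X$ with $R-rA$ ample, and $M_0$ be a base-point-free Cartier divisor on some model. If $(L,M_0+R,s)$ is admissible, then so is $(L+\Gamma,M_0+R+\Gamma,s+g)$.
\end{proposition}

\proof
Set $M=M_0+R$. Fix $s'<s$, choose $\shV_0\subset f_*\O_X(iL)$ as in the definition, and pass to a model $F'$ on which both $M$ and $M'=\Mov V_0$ are defined. For each $0\leq b<i$, the graded module
$$
\bigoplus_{u\geq0}V_{u,b},\qquad V_{u,b}=H^0(F',uM'+bM+\Gamma)
$$
is finitely generated over the symmetric algebra of $V_0$, because $V_0$ generates $\O_{F'}(M')$. So there is some $u_0$ with $V_{u,b}=V_0^{u-u_0}V_{u_0,b}$ for all $u\geq u_0$ and all $b$. Since $iM\leq M'\leq iL$, the vector space $V_{u_0,b}$ is the generic stalk of some coherent $\shV_{u_0,b}\subset f_*\O_X((u_0i+b)L+\Gamma)$.

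For large $q$ write $q=ui+b$ with $0\leq b<i$, and consider
$$
\shV=\shV_0^{u-u_0}\cdot\shV_{u_0,b}\subset f_*\O_X(qL+\Gamma).
$$
Then $\mu(\shV)\geq qs'-\beta$, with a constant $\beta$ that does not depend on $q$. The generic stalk $V=V_{u,b}$ contains $H^0(F',qM+\Gamma)$. In particular, it contains $w^qH^0(F,qR+\Gamma)$ for every $w\in H^0(F',M_0)$.

The absolute Frobenius of $F$ is finite, so $\Fr^e_*\O_F(qR+\Gamma)$ is coherent. For $1\leq l\leq r$, the $l$-th cohomology of its twist by $-lA$ is $H^l(F,q(R-lA)+\Gamma)$, which vanishes for large $q$. By Castelnuovo--Mumford regularity the sheaf is globally generated.

So for any $\delta>0$ and arbitrarily large $q$, Proposition \ref{one step} yields a subsheaf $\shW\subset f_*\O_X(\ell q(L+\Gamma))$ with
$$
\mu(\shW)\geq\ell q\,(s'+g-\delta-\beta/q)\qquad\text{and}\qquad\Mov W\geq\ell q\,(M_0+R+\Gamma).
$$
For the second inequality, note that the $w^{\ell q}$ generate $\O_{F'}(\ell qM_0)$. Since $s-s'$, $\delta$ and $\beta/q$ are arbitrarily small, the assertion follows.
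\qed

\medskip
From now on, $\theta>0$ denotes a rational number for which $A+\theta\Gamma$ is ample.

\begin{corollary}
\label{short time}
Let $M_0$ be a semi-ample $\QQ$-divisor on some model, and $\eta>0$ be rational. If $(L,M_0+\eta A,s)$ is admissible, then so is
$$
(L+\theta\eta\Gamma,\ M_0+\eta A+\theta\eta\Gamma,\ s+\theta\eta g).
$$
\end{corollary}

\proof
Multiply the triple by a large and divisible integer $i$. Then the divisors $R_l=i\eta A+l\Gamma$ with $0\leq l\leq i\theta\eta$ have $R_l-rA$ ample, because this holds for the two extreme values of $l$. Apply the proposition $i\theta\eta$ times, and divide by $i$.
\qed

\medskip
It is essential that $\theta$ does not depend on $M_0$ or on the model. The next observation shows that the summand $\eta A$ can be split off at small cost.

\begin{lemma}
\label{volume estimate}
Suppose $r\geq1$. Let $v,w>0$ be rational, and set $a=v/(2rw)$ and $\gamma=1+r(r-1)w/a$. Let $M$ be a semi-ample $\QQ$-divisor on some model with $M^r\geq v$ and $M^{r-1}A\leq w$. Then for each rational $0<\eta<a$ there is a semi-ample $\QQ$-divisor $M_0\leq M-\eta A$ on some model with
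$$
M_0^r+r\eta M_0^{r-1}A\geq M^r-\gamma\eta^2.
$$
\end{lemma}

\proof
By Siu's inequality $M-aA$ is big. Hence
$$
M-\eta A=(1-\eta/a)M+(\eta/a)(M-aA)
$$
is big as well. Take $M_0=\frac1i\Mov H^0(F',i(M-\eta A))$ for sufficiently divisible $i$. The first summand above is semi-ample, and a multiple of the second has a non-zero section. So $M_0-(1-\eta/a)M$ is $\QQ$-linearly equivalent to an effective divisor, and (d) gives
$$
M_0^{r-1}A\geq(1-\eta/a)^{r-1}M^{r-1}A\geq M^{r-1}A-(r-1)\eta w/a.
$$
For sufficiently divisible $i$, the divisor $M_0$ also dominates a given Fujita approximation of $M-\eta A$. By (d)--(f) we can thus achieve
$$
M_0^r\geq\vol(M-\eta A)-\eta^2\geq M^r-r\eta M^{r-1}A-\eta^2.
$$
Adding $r\eta$ times the first inequality to the second gives the assertion.
\qed

\medskip
We can now prove the inequality on which all our results rest:

\begin{theorem}
\label{main inequality}
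Let $N$ be a nef $\QQ$-divisor on $X$, and suppose that $K_X+\Delta+N$ is pseudo-effective on the generic fiber $F$. Then
$$
\deg_C(K_X+\Delta+N)\geq g
$$
for every test curve $C$ and every gain $g$ as in \eqref{first gain} or \eqref{second gain}.
\end{theorem}

\proof
The gain does not depend on $N$. After adding a small multiple of $A$, we may therefore assume that $N$ is ample. Set $D=\Gamma+N$ and fix an integer $T\geq1$. We claim that
\begin{equation}
\label{claim}
(A+TD,\ M,\ Tg)\quad\text{is admissible for some $M$.}
\end{equation}
Then $\deg_C(A)+T\deg_C(D)\geq Tg$ by \eqref{consequences}, and the theorem follows as $T$ tends to infinity.

Adding a multiple of the admissible triple $(N,N,0)$ to the conclusion of Corollary \ref{short time}, we get the following rule: If $(A+tD,M,tg)$ is admissible and $M_0\leq M-\eta A$ is semi-ample, then
\begin{equation}
\label{rule}
\big(A+(t+\theta\eta)D,\ M^+,\ (t+\theta\eta)g\big),\qquad M^+=M_0+\eta(A+\theta D)
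\end{equation}
is admissible. We start from $(A,A,0)$ and want to apply this rule $l$ times, where $l$ is a large integer and $\eta=T/(\theta l)$. For $r=0$ all divisors on $F$ vanish, so nothing stands in the way.

Suppose $r\geq1$. Choose an integer $b\geq 1$ such that $bA-(A+tD)$ is ample for all $0\leq t\leq T$. With intersection numbers taken on $F$, set $v=A^r/2$ and $w=b^{r-1}A^r$. If $(A+tD,M,tg)$ is admissible with $M$ semi-ample and $0\leq t\leq T$, then $M^{r-1}A\leq w$, by \eqref{consequences} and (d). Let $a$ and $\gamma$ be the constants of Lemma \ref{volume estimate}, and choose $l$ so large that
$$
\eta<a\qquad\text{and}\qquad l\gamma\eta^2=\frac{\gamma T^2}{\theta^2l}\leq v.
$$
Suppose that after $i<l$ steps we have reached a semi-ample $M$ with $M^r\geq A^r-i\gamma\eta^2$. Then $M^r\geq v$, and we take $M_0$ from the lemma. Since $A+\theta D$ is ample on $X$, the divisor $M^+$ in \eqref{rule} is semi-ample, and all terms in the binomial expansion of its self-intersection are non-negative. Since $D$ is pseudo-effective on $F$, we have $M_0^{r-1}D\geq0$. Thus
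$$
(M^+)^r\geq M_0^r+r\eta M_0^{r-1}(A+\theta D)\geq M_0^r+r\eta M_0^{r-1}A\geq M^r-\gamma\eta^2.
$$
So the induction continues, and after $l$ steps we arrive at \eqref{claim}.
\qed

\section{Pseudo-effectivity}
\label{Pseudo-effectivity}

In this section $N$ is a nef $\QQ$-divisor on $X$, and we assume that $K_X+\Delta+N$ is pseudo-effective on the generic fiber of $f:X\ra Y$.

\begin{theorem}
\label{positivity}
Suppose $Y$ is smooth, and let $B\subset Y$ be a reduced simple normal crossing divisor whose preimage is supported in $\Delta$. Then
$$
K_X+\Delta+N-\epsilon f^*(K_Y+B)
$$
is pseudo-effective in each of the following cases:
\begin{enumerate}
\item We have $c=\dim Y$, and $\epsilon=1$.
\item The sheaf $T_Y(-\log B)$ is generically generated by global sections, and $\epsilon=1$.
\item The base $Y$ is a curve with $\deg(K_Y+B)\geq0$, and $\epsilon=c$.
\item The sheaf $\Omega^1_Y(\log B)$ is nef or generically generated by global sections, and $0\leq\epsilon\leq\epsilon_1$.
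\end{enumerate}
\end{theorem}

\proof
Let $C$ be a test curve, and set $d=\deg(\Omega_C)=\deg_Cf^*(K_Y+B)$. By Theorem \ref{main inequality}, it suffices to find a gain $g\geq\epsilon d$.

In case (1), the only vector allowed in \eqref{first gain} is $a=(1,\ldots,1)$, so every filtration gives $g=d$.

In case (2), choose $m$ global sections of the dual of $\Omega_C$ that form a basis at the generic point. The saturations of the subsheaves generated by the first $i$ of them form a filtration whose invertible quotients have non-zero sections. For the dual filtration on $\Omega_C$ all $d_i\leq0$, so the minimum in \eqref{first gain} is again $d$.

In case (3) we have $m=1$ and $d\geq0$, and \eqref{first gain} equals $cd$.

In case (4) the sheaf $\Omega_C$ is nef, and \eqref{second gain} with $j=1$ equals $\epsilon_1d$, where $d\geq0$.
\qed

\medskip
Over an arbitrary base we get a bound that depends only on its dimension:

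\begin{corollary}
Let $H$ be an ample and base-point-free Cartier divisor on the projective variety $Y$. Then $K_X+\Delta+N+(m+1)f^*H$ is pseudo-effective.
\end{corollary}

\proof
Choose a finite morphism $Y\ra\PP^m$ under which the hyperplane class pulls back to $H$. The composite $X\ra\PP^m$ has the same scheme $F$ as generic fiber. Now apply case (2) with $B=0$.
\qed

\section{Albanese maps}
\label{Albanese}

Let $U=X\smallsetminus\Delta$, and let $U\ra G$ be a morphism to a semi-abelian variety. Write $Z\subset G$ for the closure of the image and $\Stab(Z)\subset G$ for its stabilizer under translations. No assumption is made on the singularities of $Z$, or on the separability of $U\ra Z$.

Let $T\simeq\GG_m^b$ be the maximal torus of $G$. The torsor $G\ra G/T$ is trivial locally in the Zariski topology. Write $G^*$ for the associated $(\PP^1)^b$-bundle, and $t_1,\ldots,t_b$ for local fiber coordinates. The map $U\ra G/T$ extends to $X$ by Weil's extension theorem. The pullback of $t_i$ defines a divisor $D_i^+-D_i^-$ supported in $\Delta$. After a sequence of blowing-ups along strata, the monomial ideals $\O_X(-D_i^+)+\O_X(-D_i^-)$ become invertible \cite{Goward}, and we get a morphism $X\ra G^*$. These blowing-ups do not change $U$, and they replace $K_X+\Delta$ by its pullback. Since sections push forward, the assertions below descend to the original compactification, and we assume that the blowing-ups have been made.

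We are now in the situation of Section \ref{Test curves}: Here $Y\subset G^*$ is the closure of $Z$, and the $B_i$ are the restrictions of the divisors $t_i=0$ and $t_i=\infty$.

Set $J_j=\O_{G,0}/\maxid_0^{j+1}$. For each smooth point $z\in Z$, the $j$-th infinitesimal neighborhood of the origin in the translate $Z-z$ defines a quotient of the vector space $J_j$. This gives the \emph{higher Gauss map} $\gamma_j$ from the smooth locus of $Z$ to a Grassmannian.

\begin{lemma}
\label{gauss}
For every test curve $C$ the sheaf $\Omega_C$ is nef, and $\deg(\shP^j_C)$ is at least the degree of the Pl\"ucker class under the morphism from $C$ induced by $\gamma_j$. For large $j$, the image of $\gamma_j$ has dimension $\dim Z-\dim\Stab(Z)$.
\end{lemma}

\proof
The difference map $Z\times Z\ra G$, $(z,z')\mapsto z'-z$ induces a surjection $E\otimes_kJ_j\ra Q/I^{j+1}$, which is the value of $\gamma_j$ at the generic point. We claim that it sends $J_j$ into $\shP^j$.

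The scheme $\Spec(\shP^j)$ is an infinitesimal thickening of $Y$, and its two projections give morphisms $\alpha,\alpha'$ to $G/T$ that agree on $Y$. Working locally, choose a section $\sigma$ of $G\ra G/T$, with corresponding fiber coordinates $t_i$. At the generic point, the difference map is the sum of $\sigma(\alpha')-\sigma(\alpha)$ and the point of $T$ with coordinates $t_i^{-1}\otimes t_i$. These coordinates are units in $\shP^j$ that restrict to $1$ on $Y$. So the difference map extends to a morphism $\Spec(\shP^j)\ra G$ that sends $Y$ to the origin. This proves the claim.

We thus have a generically surjective map $\O_C\otimes_kJ_j\ra\shP^j_C$, whose image is the pullback of the universal quotient on the Grassmannian. This gives the degree estimate. For $j=1$ it also shows that $\Omega_C$ is nef.

The conditions $\gamma_j(z)=\gamma_j(z')$ define a descending chain of closed sets in the self-product of the smooth locus, which must become stationary. They all hold if and only if the varieties $Z-z$ and $Z-z'$ have the same formal completion at the origin, that is, if they coincide. So for large $j$, the fibers of $\gamma_j$ are the intersections of the smooth locus with the orbits of $\Stab(Z)$.
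\qed

\medskip
Recall that the \emph{numerical dimension} $\kappa_\sigma(D)$ of a $\QQ$-divisor on $X$ is the largest integer $d\geq0$ such that $\limsup_i h^0(\lfloor iD\rfloor+A')/i^d>0$ for some ample divisor $A'$, and $-\infty$ if there is none. We use the fact that for each pseudo-effective $D$ there is an ample $A'$ with $h^0(iD+A')\neq0$ for all sufficiently divisible $i$, see \cite{CHMS}.

\begin{theorem}
\label{albanese inequality}
Let $N$ be a nef $\QQ$-divisor, and suppose that $D=K_X+\Delta+N$ is pseudo-effective on the generic fiber of $f:X\ra Y$. Then $D$ is pseudo-effective, and
$$
\kappa_\sigma(D)\geq\dim Z-\dim\Stab(Z).
$$
If moreover $\Stab(Z)$ is finite and $D$ is big on the generic fiber, then $D$ is big.
\end{theorem}

\proof
Set $d=\dim Z-\dim\Stab(Z)$ and fix a large $j$. Let $Y'\ra Y$ be the closure of the graph of $\gamma_j$, and $\pi:X'\ra X$ be a normal projective modification that maps to $Y'$. Write $H$ for the pullback of the Pl\"ucker class to $X'$. By Lemma \ref{gauss} it has Iitaka dimension $d$. By the same lemma and Theorem \ref{main inequality},
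$$
\deg_C(D)\geq\epsilon_j\deg(\shP^j_C)\geq\epsilon_j\deg_C(H)
$$
for all test curves. Hence $\pi^*D-\epsilon_jH$ is pseudo-effective, and so is its direct image $D-\epsilon_j\pi_*H$. In particular $D$ is pseudo-effective. For a suitable ample $A'$ and all sufficiently divisible $i$, the divisor $i(D-\epsilon_j\pi_*H)+A'$ has a non-zero section. Therefore
$$
h^0(iD+A')\geq h^0(i\epsilon_j\pi_*H)\geq h^0(X',i\epsilon_jH),
$$
and the right-hand side grows like $i^d$.

Suppose now that $\Stab(Z)$ is finite. Then the Pl\"ucker class is big on $Y'$. Given an ample divisor $H_Y$ on $Y$, we conclude that $D-\delta f^*H_Y$ is pseudo-effective for some $\delta>0$. If $D$ is big on the generic fiber, then $D+tf^*H_Y$ is big for large $t$. Being a positive linear combination of these two divisors, $D$ is big.
\qed

\medskip
The last assertion says that an open variety is of logarithmic general type if it dominates a subvariety of $G$ with finite stabilizer, with generic fiber of logarithmic general type. At the other extreme we get:

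\begin{corollary}
\label{dominant}
Suppose that $\kappa_\sigma(K_X+\Delta)=0$, or that $-(K_X+\Delta)$ is nef. Then for every morphism $U\ra G$ to a semi-abelian variety, the closure of the image is a translate of a semi-abelian subvariety. In particular:
\begin{enumerate}
\item The semi-abelian Albanese map of $U$ is dominant, and so is the Albanese map.
\item Units on $U$ that are multiplicatively independent modulo $k^\times$ are algebraically independent.
\end{enumerate}
\end{corollary}

\proof
Take $N=0$ in the first case and $N=-(K_X+\Delta)$ in the second. Then $D=K_X+\Delta+N$ has $\kappa_\sigma(D)=0$. It is pseudo-effective on $X$, and thus on the generic fiber. The theorem gives $\dim Z=\dim\Stab(Z)$, so $Z$ is an orbit of the semi-abelian variety $\Stab(Z)^0_{\mathrm{red}}$.

By the universal property, the image of either Albanese map does not lie in a translate of a proper semi-abelian subvariety, which gives (1). For (2), note that the image of the morphism to a torus defined by such units does not lie in a translate of a proper subtorus.
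\qed

\section{Examples over algebraic curves}
\label{Examples}

Let $Y$ be a smooth projective curve of genus $h\geq2$, and let $\varphi:Y'\ra Y$ be the purely inseparable cover of degree $p$ by a smooth curve, which has the same genus. We close with two situations in which Theorem \ref{positivity} (3) is an equality, in the sense that $K_X+\Delta-cf^*K_Y$ is numerically trivial. In both of them, no larger constant gives a pseudo-effective divisor.

The first works in every characteristic. Take $X=Y'$ with $f=\varphi$ and $\Delta=0$. The map \eqref{local map} sends a uniformizer to the $p$-th power of a uniformizer, so $\nu(q)=q/p-1$ and $c=1/p$. On the other hand, $\deg(K_X)=2h-2=\frac1p\deg(f^*K_Y)$.

In the second example the morphism is smooth, with connected fibers, and the loss of positivity comes entirely from the points at infinity.

\begin{proposition}
Suppose $p=2$. Let $f:X\ra Y$ be the ruled surface $\PP(\varphi_*\O_{Y'})$, and $\Delta\subset X$ be the image of the canonical embedding of $Y'$. Then $K_X+\Delta$ has degree zero on the generic fiber, we have $c=1/2$, and $K_X+\Delta$ is numerically equivalent to $\frac12f^*K_Y$.
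\end{proposition}

\proof
The smooth curve $\Delta$ has degree two over $Y$, so $K_X+\Delta$ has degree zero on the fibers. It is thus numerically equivalent to $\lambda$ times a fiber, for some number $\lambda$. The adjunction formula gives $2\lambda=(K_X+\Delta)\cdot\Delta=2h-2$, whence $\lambda=\frac12\deg(K_Y)$.

At points outside $\Delta$ the map \eqref{local map} is injective, because $f$ is smooth. At the point on $\Delta$ the stratum is $S=Y'$, and a uniformizer is sent to the square of a uniformizer. So $\nu(q)=q/2-1$ and $c=1/2$.
\qed

\medskip
Here the Albanese map of the open surface $U=X\smallsetminus\Delta$ is the composition of $U\ra Y$ with the embedding of $Y$ into its Jacobian. The generic fiber of $U\ra Y$ is a non-trivial twisted form of the affine line. It has logarithmic Kodaira dimension zero over the function field of $Y$, but $-\infty$ over the algebraic closure, and exactly half of the canonical class of the base survives.

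\end{document}
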